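# A short proof of the Kim–Kollár theorem on log canonical plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kollár proved that the multiplier ideal of a log canonical plurisubharmonic function is locally that of a log canonical divisor. Their proof passes through the valuative theory of plurisubharmonic functions and Xu's theorem on quasimonomial valuations, and hence through Birkar's boundedness of complements. We replace all of this by a pointwise inequality and an elementary lemma on Newton polygons. One minimal model and the ACC for log canonical thresholds then finish the proof.

## 1. Introduction

Let $\varphi$ be a quasi-plurisubharmonic (quasi-psh) function on a complex manifold $X$. Its multiplier ideal $\mathcal J(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-2\varphi}$ is locally integrable. We call $\varphi$ *log canonical* (lc) if $e^{-2c\varphi}$ is locally integrable for all $0<c<1$.

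**Theorem** (Kim–Kollár). *Suppose that $\varphi$ is lc at every point of $X$. Then every $p\in X$ has a Stein neighbourhood $V$, with a function $g\in\mathcal O(V)$ and an integer $\ell\ge1$, such that $\psi=\frac1\ell\log|g|$ is lc on $V$ and $\mathcal J(\psi)=\mathcal J(\varphi)$ on $V$.*

This contains [KK, Theorem 1.1], which allows $\psi=\sum c_i\log|g_i|$.

**The known proof.** To my knowledge, the only previous proof is that of [KK]. It has two halves.

The first half finds divisors of small log discrepancy over the zero set of $\mathcal J(\varphi)$. Using the valuative theory of [BFJ] and the reductions of [JM12, JM14], it passes from $\varphi$ to subadditive sequences of ideals in excellent rings, and then to graded sequences on varieties. Xu's theorem [Xu], which rests on boundedness of complements [Bi19], gives a quasimonomial valuation computing the threshold. This valuation is carried back to the manifold and approximated by divisors, which are then globalized.

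The second half extracts these divisors, runs a further minimal model program while tracking their images, and applies the ACC for log canonical thresholds.

**What is new.** The contribution is the proof, chiefly its first half.

- We replace $\varphi$ at the outset by one ideal, $\mathcal J((m+1)\varphi)+\mathcal J(\varphi)^{Cm}$. No valuation is evaluated on $\varphi$, and no limit valuation is constructed.
- The required divisors come from Proposition 1, which we prove using Newton polygons, a resultant and Dirichlet's approximation of one real number. Thus [BFJ], [JM12], [JM14], [Xu] and [Bi19] are not needed, and no other deep theorem takes their place.
- In the second half, a single minimal model shows that an explicit ideal is log canonical. The function $g$ is a general element of that ideal.

Minimal models and the ACC are still used. All four theorems quoted in §2 are also inputs to [KK]. No result of [KK] is used.

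**Credit.** The two-step strategy and the use of the ACC come from [KK] and [Ko]. Adding a power of the ideal of the non-integrable locus is a device of [JM14]. Diophantine approximation of valuations appears in [LX].

Proposition 1 is a variant of known estimates: Birkar's lower bound for thresholds [Bi21], and its explicit form on projective space due to Bie, Du and Yu [BDY, Theorem 4.4]. From the latter I take the idea of inducting on the dimension while allowing negative coefficients. The proof below relies on neither result.

## 2. Results used

For a coherent ideal $\mathfrak a$, let $|\mathfrak a|$ be the maximum of the absolute values of finitely many local generators. For a prime divisor $E$ over an open subset of $\mathbb C^n$, put
$$A(E)=1+\operatorname{ord}_E(dx_1\wedge\dots\wedge dx_n).$$
Recall that $|\mathfrak a|^{-2c}$ is integrable near $x$ exactly when $c<\operatorname{lct}_x\mathfrak a$. Here $\operatorname{lct}_x\mathfrak a$ is the minimum of $A(E)/\operatorname{ord}_E\mathfrak a$ over the divisors on a log resolution whose image contains $x$.

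We use log resolutions, the theorems of Bertini and Sard, and basic facts on discrepancies [KM, §2.3] and valuations [ZS, Ch. VI]. Beyond these we quote four theorems.

**(A) Demailly approximation** [De92, Proposition 3.1], [De12]. For psh $\phi$, the ideal $\mathcal J(\phi)$ is coherent, and locally $\phi\le\log|\mathcal J(\phi)|+O(1)$.

**(B) Strong openness** [GZ]. For psh $\phi$, if $f\in\mathcal J(\phi)_x$, then $f\in\mathcal J((1+\eta)\phi)_x$ for all small $\eta>0$.

**(C) Minimal models** ([BCHM]; analytic form in [Fu1, Theorem G]). Let $\mu:Z\to U$ be a projective bimeromorphic morphism of manifolds, with $U$ Stein and $p\in U$. Let $(Z,B)$ be klt, with $B$ an effective $\mathbb Q$-divisor. After shrinking $U$ around $p$, there are a projective morphism $\pi:Y\to U$ and a bimeromorphic contraction $Z\dashrightarrow Y$ over $U$ with the following properties, where a subscript $Y$ denotes pushforward:

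- $Y$ is $\mathbb Q$-factorial over $p$, and $(Y,B_Y)$ is klt;
- $K_Y+B_Y$ is $\pi$-semiample;
- $\pi_*\mathcal O_Y(\ell(K_Y+B_Y))=\mu_*\mathcal O_Z(\ell(K_Z+B))$ for sufficiently divisible $\ell$.

The bigness and effectivity hypotheses in [Fu1] are automatic because $\mu$ is bimeromorphic.

**(D) ACC** ([HMX]; analytic form in [Fu2, Theorem 1.6]). For each $n$ there is a rational $\varepsilon_n\in(0,1)$ with the following property. Let $Y$ be a normal complex space of dimension $n$ and $D$ a reduced divisor, with $K_Y$ and $D$ both $\mathbb Q$-Cartier. If $(Y,(1-\varepsilon_n)D)$ is lc, then $(Y,D)$ is lc.

## 3. Rounding a valuation

Let $\mathcal V_n$ be the set of valuations $w=\lambda\operatorname{ord}_E$ of $\mathbb C(x_1,\dots,x_n)$ with $w(x_1)>0$. Here $\lambda\in\mathbb Q_{>0}$, and $E$ is a prime divisor on any smooth birational model, possibly at infinity. Put $A(w)=\lambda A(E)$, with $A(E)$ defined by the formula of §2. For a finite set $\mathcal F$ of polynomials, put $w(\mathcal F)=\min_{f\in\mathcal F}w(f)$.

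**Proposition 1.** *For integers $n,k\ge1$ and real $\varepsilon>0$, there is a number $Q=Q(n,k,\varepsilon)$ with the following property. Let $N\ge1$ be an integer. Let $\mathcal F\ne\emptyset$ be a finite set of nonzero polynomials and $g$ a nonzero polynomial, all of degree at most $kN$. Suppose that*
$$\Phi(w)=A(w)-\frac{w(\mathcal F)-w(g)}N$$
*is nonnegative on $\mathcal V_n$ and vanishes somewhere on $\mathcal V_n$. Then some $w=\operatorname{ord}_E\in\mathcal V_n$ satisfies $w(x_1)\le Q$ and $\Phi(w)<\varepsilon$.*

The point is that $Q$ does not depend on $N$. We will apply the proposition with $g=1$, but the induction needs general $g$.

### Discs

Let $n\ge2$, $K=\mathbb C(x_1,\dots,x_{n-1})$ and $z=x_n$. Extend each $u\in\mathcal V_{n-1}$, once and for all, to $\overline K$. For $f\in\overline K[z]$, write $f_j=\partial_z^jf/j!$. For $\zeta\in\overline K$ and $\rho\in\mathbb Q$, consider the valuation
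$$u_{\zeta,\rho}(f)=\min_j\bigl(u(f_j(\zeta))+j\rho\bigr).$$
If $f=c\prod(z-\xi)$, this equals $u(c)+\sum\min(\rho,u(\zeta-\xi))$. So $u_{\zeta,\rho}$ depends only on $u$ and the disc $\{\xi:u(\xi-\zeta)\ge\rho\}$. Comparing the two formulas also gives:

> $(*)$ The function $\rho\mapsto u_{\zeta,\rho}(f)$ is piecewise linear. Its left slope at $\rho$ is the number $\nu$ of roots of $f$ in the disc, counted with multiplicity. Moreover $u_{\zeta,\rho}(f)=u(f_\nu(\zeta))+\nu\rho$.

The next lemma is classical.

**Lemma 2.** *The restrictions of the $u_{\zeta,\rho}$ to $K(z)$ are exactly the elements of $\mathcal V_n$, and $A(u_{\zeta,\rho})=A(u)+\rho$.*

*Proof.* Choose $\gamma\in\overline K$ with $u(\gamma)=\rho$, and put $y=(z-\zeta)/\gamma$. On $K'=K(\zeta,\gamma)$, write $u=\lambda\operatorname{ord}_{E'}$. Then $u_{\zeta,\rho}=\lambda\operatorname{ord}_{E'\times\mathbb A^1}$ on $K'(y)$, and
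$$dx_1\wedge\dots\wedge dx_n=\gamma\,dx_1\wedge\dots\wedge dx_{n-1}\wedge dy.$$
Finite field extensions do not affect whether a valuation is divisorial. By the Hurwitz formula, they also preserve the number $\lambda(1+\operatorname{ord}_E\omega)$ attached to a top form $\omega$. Hence $u_{\zeta,\rho}\in\mathcal V_n$, and the formula holds.

Conversely, let $v\in\mathcal V_n$. The restriction $u=v|_K$ is nontrivial, since $v(x_1)>0$. The residue field of $v$ has transcendence degree $n-1$ over $\mathbb C$, and at most $1$ over that of $u$. By Zariski's criterion, $u$ is therefore divisorial and the residue extension is transcendental.

Extend $v$ to $\overline K(z)$ compatibly with the chosen extension of $u$. Factor a function with transcendental residue into linear factors, each scaled to have value $0$. One factor $(z-\zeta)/\gamma$ has transcendental residue, and then $v=u_{\zeta,u(\gamma)}$. ∎

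### Proof of Proposition 1

We use induction on $n$. The function $\Phi$ is homogeneous, so for $n=1$ we can take $w=\operatorname{ord}_0$. Let $n\ge2$, and choose $v=u_{\zeta,\rho_0}$ with $\Phi(v)=0$. Let $\mathbb D$ be its disc, and let $\nu$ be the number of roots of $g$ in $\mathbb D$.

**Step 1: choose centres.** The function $\rho\mapsto\Phi(u_{\zeta,\rho})$ has a minimum at $\rho_0$. So the left slope of $u_{\zeta,\rho}(\mathcal F)$ there is at least $N+\nu$. By $(*)$, some $f\in\mathcal F$ has at least $N+\nu\ge(\deg f)/k$ roots in $\mathbb D$. Hence some irreducible factor $h\in\mathbb C[x_1,\dots,x_n]$ of $f$ has at least $(\deg h)/k$ roots in $\mathbb D$.

Let $\zeta_1,\dots,\zeta_d\in\overline K$ be all the roots of $h$. By $(*)$, $g_\nu(\zeta_i)\neq0$ when $\zeta_i\in\mathbb D$. As the roots are conjugate, this holds for all $i$.

For $u'\in\mathcal V_{n-1}$, define
$$\theta_i(u',\rho)=u'_{\zeta_i,\rho}(\mathcal F)-(N+\nu)\rho-u'(g_\nu(\zeta_i)),\qquad \theta_i(u')=\sup_\rho\theta_i(u',\rho).$$
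Since $u'_{\zeta_i,\rho}(g)\le u'(g_\nu(\zeta_i))+\nu\rho$, we have
$$0\le\Phi(u'_{\zeta_i,\rho})\le A(u')-\theta_i(u',\rho)/N.\tag{1}$$
Both inequalities are equalities when $u'=u$, $\rho=\rho_0$ and $\zeta_i\in\mathbb D$. Thus
$$\theta_i(u')\le NA(u'),\quad\text{with equality if }u'=u\text{ and }\zeta_i\in\mathbb D.\tag{2}$$

**Step 2: eliminate $z$.** The finite number $\sup_\rho\bigl(u'_{\zeta_i,\rho}(\mathcal F)-(N+\nu)\rho\bigr)$ is the height at $N+\nu$ of a Newton polygon, namely the lower convex hull of the points
$$\bigl(j,\;u'(f_j(\zeta_i))\bigr),\qquad f\in\mathcal F,\quad 0\le j\le kN.$$
This height is attained by a convex combination of at most two of these points. The denominators of the weights divide $M=(kN)!$.

Let $P_\alpha$ run through all products of $M$ polynomials of the form $f_j$, with $f\in\mathcal F$, whose indices $j$ add up to $M(N+\nu)$. The height is then $\frac1M\min_\alpha u'(P_\alpha(\zeta_i))$.

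Put $P=\sum t_\alpha P_\alpha$, with new variables $t_\alpha$. Extend each valuation to polynomials in the $t_\alpha$ by taking the least value of a coefficient. Then $P(\zeta_i)\ne0$ and
$$u'\bigl(g_\nu(\zeta_i)^M/P(\zeta_i)\bigr)=-M\theta_i(u').\tag{3}$$

With one more variable $t$, form the resultant
$$\operatorname{Res}_z(h,\,P+tg_\nu^M)=c\prod_{i=1}^d\bigl(P(\zeta_i)+t\,g_\nu(\zeta_i)^M\bigr)=\sum_jR_jt^j,\qquad c\in K^\times.$$
By the usual degree bound for resultants, each $R_j$ has degree at most $(\deg h)MkN$ in $x_1,\dots,x_{n-1}$.

Let $r$ be the number of indices $i$ with $\theta_i(u)=NA(u)$. By (2), $r\ge(\deg h)/k$. The quotient $R_r/R_0$ is the $r$-th elementary symmetric function of the quotients in (3). Therefore
$$u'(R_0)-u'(R_r)\le rM\max_i\theta_i(u').$$
Equality holds for $u'=u$, because exactly one term of the symmetric function then has least value.

Regard $R_0$ and $R_r$ as polynomials in the $t_\alpha$. Let $\mathcal F'$ be the set of nonzero coefficients of $R_0$, and let $g'$ be a coefficient of $R_r$ with $u(g')=u(R_r)$. Put $N'=rMN$. These polynomials have degree at most $k^2N'$. The associated function $\Phi'$ on $\mathcal V_{n-1}$ satisfies
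$$\Phi'(u')\ge A(u')-\max_i\theta_i(u')/N\ge0,\qquad \Phi'(u)=0.\tag{4}$$

**Step 3: lift and round.** Fix an integer $L\ge2(k+1)/\varepsilon$. Put $\varepsilon'=\varepsilon/(2kL)$ and $Q'=Q(n-1,k^2,\varepsilon')$. By induction, there is $u'\in\mathcal V_{n-1}$ with
$$u'(K^\times)=\mathbb Z,\qquad u'(x_1)\le Q',\qquad \Phi'(u')<\varepsilon'.$$
Choose $i$ and $\rho_1\in\mathbb Q$ maximizing $\theta_i(u',\rho_1)$. This is possible because these functions of $\rho$ are bounded above and have finitely many rational linear pieces. By (1) and (4), $\Phi(u'_{\zeta_i,\rho_1})<\varepsilon'$.

By maximality, the left slope of $u'_{\zeta_i,\rho}(\mathcal F)$ at $\rho_1$ is at least $N$. So the disc $\mathbb D'$ of $u'_{\zeta_i,\rho_1}$ contains at least $N$ of the at most $kN$ roots of some $f\in\mathcal F$. Let $\xi$ be the mean of the roots of $f$ in $\mathbb D'$. Then $\xi\in\mathbb D'$, since $u'$ is trivial on $\mathbb Q^\times$.

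The automorphisms of $\overline K/K$ that preserve $u'$ carry $\mathbb D'$ to discs which are pairwise equal or disjoint. Each of these contains at least $N$ roots of $f$, so there are at most $k$ of them. Hence $\xi$ has degree at most $k$ over the henselization of $(K,u')$. It follows that $u'(K(\xi)^\times)\subset\frac1e\mathbb Z$ for some integer $1\le e\le k$.

By Dirichlet's theorem, there are an integer $1\le q\le L$ and a number $\rho_2\in\frac1{qe}\mathbb Z$ with $qe|\rho_2-\rho_1|\le1/L$. The valuation
$$w=qe\cdot u'_{\xi,\rho_2}$$
is integer-valued on $K(z)$, and $w(x_1)\le kLQ'$.

By $(*)$, the function $\rho\mapsto\Phi(u'_{\xi,\rho})$ is $(k+1)$-Lipschitz. Since $u'_{\xi,\rho_1}=u'_{\zeta_i,\rho_1}$, we get
$$\Phi(w)<qe\,\varepsilon'+\frac{k+1}L\le\varepsilon.$$
Finally, $w$ is a positive integer multiple of some $\operatorname{ord}_E$, which satisfies the same two bounds. So $Q=kLQ'$ works. ∎

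**Corollary 3.** *Fix integers $n\ge1$ and $C\ge n+1$, and fix $\varepsilon\in(0,1)$. For all sufficiently large $m$, depending only on $n,C,\varepsilon$, the following holds. Let $1\le d\le n$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O_{\mathbb C^d,0}$. Suppose that an ideal $\mathfrak a$ satisfies*
$$\mathfrak m^{Cm}\subset\mathfrak a\subset\mathfrak m,\qquad \frac1{m+1}\le\operatorname{lct}_0\mathfrak a\le\frac1m.$$
*Then some divisor $E$ with centre $0$ satisfies $A(E)-\frac1{m+2}\operatorname{ord}_E\mathfrak a<\varepsilon$.*

*Proof.* Regard $\mathfrak a$ as an $\mathfrak m$-primary ideal of the polynomial ring, and write $c=\operatorname{lct}_0\mathfrak a=r/N$ with positive integers $r,N$. Since $rm\le N$, we have $\mathfrak m^{CN}\subset\mathfrak a^r$. So $\mathfrak a^r$ has a finite set $\mathcal F$ of generators of degree at most $CN$ that includes every $x_i^{CN}$. Define $\Phi$ using $\mathcal F$, $N$ and $g=1$.

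If $E$ has a centre on $\mathbb C^d$, then $\Phi(\operatorname{ord}_E)=A(E)-c\operatorname{ord}_E\mathfrak a\ge0$. This vanishes for some $E$ with centre $0$. It is at least $1$ if the centre is not $0$.

Otherwise, $\tau=-\min_i\operatorname{ord}_E(x_i)$ is positive. It is the order along $E$ of the hyperplane at infinity of $\mathbb P^d$, where $dx_1\wedge\dots\wedge dx_d$ has a pole of order $d+1$. Hence
$$\Phi(\operatorname{ord}_E)\ge1-(d+1)\tau+C\tau\ge1.$$

So Proposition 1 applies. With $Q=\max_{d\le n}Q(d,C,\varepsilon/2)$, it gives a divisor $E$ with $\Phi(\operatorname{ord}_E)<\varepsilon/2$ and $\operatorname{ord}_E(x_1)\le Q$. The centre of $E$ must be $0$. Since $x_1^{Cm}\in\mathfrak a$, we have $\operatorname{ord}_E\mathfrak a\le CmQ$. Therefore
$$A(E)-\frac{\operatorname{ord}_E\mathfrak a}{m+2}<\frac\varepsilon2+\Bigl(\frac1m-\frac1{m+2}\Bigr)CmQ=\frac\varepsilon2+\frac{2CQ}{m+2}.$$
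This is less than $\varepsilon$ once $m\ge4CQ/\varepsilon$. ∎

## 4. Proof of the Theorem

We work on a ball $U\subset\mathbb C^n$ centred at $p$, which we shrink when convenient. Smooth summands do not affect multiplier ideals, so we may assume that $\varphi$ is psh. Let $I=\mathcal J(\varphi)$, with zero set $W$. If $p\notin W$, take $g=1$. So assume that $p\in W$.

### 4.1. The multiplier ideal of an lc psh function is radical

Let $\phi$ be psh and lc, and suppose that $f^k\in\mathcal J(\phi)_x$. Distinguishing whether or not $|f|\ge e^{\eta\phi}$ gives, almost everywhere,
$$|f|^2e^{-2\phi}\le|f|^{2k}e^{-2(1+(k-1)\eta)\phi}+e^{-2(1-\eta)\phi}.$$
For small $\eta>0$, the right side is integrable near $x$, by (B) and log canonicity. So $f\in\mathcal J(\phi)_x$.

By the Nullstellensatz, it now suffices to find an lc function $\psi=\frac1\ell\log|g|$ whose non-integrable locus is $W$ as a set.

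### 4.2. Replacing $\varphi$ by one ideal

By (B), there is an integer $C\ge n+1$ such that $|I|^2e^{-2(1+1/C)\varphi}$ is integrable on $U$, after shrinking. Let $\varepsilon=\varepsilon_n$ be as in (D), and fix $m$ as in Corollary 3. Put
$$J=\mathcal J((m+1)\varphi),\qquad\mathfrak b=J+I^{Cm},\qquad|\mathfrak b|=\max(|J|,|I|^{Cm}).$$
Then $I^{Cm}\subset\mathfrak b\subset I$. We claim that
$$\frac1{m+1}\le\operatorname{lct}_x\mathfrak b\le\frac1m\qquad\text{for all }x\in W.\tag{5}$$

By (A), $(m+1)\varphi\le\log|\mathfrak b|+O(1)$. Since $\varphi$ is lc, this gives the lower bound.

For the upper bound, note that at each point we have $|\mathfrak b|\le e^{m\varphi}$, or $|J|>e^{m\varphi}$, or $|I|>e^{\varphi/C}$. Hence, almost everywhere,
$$e^{-2\varphi}\le|\mathfrak b|^{-2/m}+|J|^2e^{-2(m+1)\varphi}+|I|^2e^{-2(1+1/C)\varphi}.$$
The last two terms are locally integrable. So $|\mathfrak b|^{-2/m}$ is not integrable near any point of $W$, which proves (5).

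### 4.3. Divisors of small log discrepancy cover $W$

Take a projective log resolution $\mu:Z\to U$ of $\mathfrak b$ that is an isomorphism over $U\setminus W$. Let $D=\sum D_j$ be the reduced simple normal crossing (snc) divisor $\mu^{-1}(W)$. We may assume that it has finitely many components. Put
$$A_j=A(D_j),\qquad b_j=\operatorname{ord}_{D_j}\mathfrak b,\qquad s=\frac1{m+2},\qquad a_j=A_j-sb_j.$$
By (5), all $a_j$ are positive. Let $S=\{j:a_j<\varepsilon\}$. We claim that
$$W=\bigcup_{j\in S}\mu(D_j).\tag{6}$$

The right side is a closed subset of $W$. So it suffices to show that it meets every coordinate polydisc in $U$ in which $W=\{x'=0\}$, where $(x',x'')\in\mathbb C^d\times\mathbb C^{n-d}$ are the coordinates.

By Sard's theorem, choose a common regular value $\tau$ of $x''\circ\mu$ on $Z$ and on all strata of $D$, over this polydisc. The slice $T=\{x''=\tau\}$ meets $W$ only at $x=(0,\tau)$. Its preimage $Z_T$ is smooth and transverse to the strata of $D$.

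Thus $Z_T\to T$ is a log resolution of $\mathfrak a=\mathfrak b\mathcal O_T$. It has the same numbers $b_j$ and, by adjunction, the same numbers $A_j$. Moreover, $D_j$ meets $Z_T$ exactly when $x\in\mu(D_j)$. Hence $\operatorname{lct}_x\mathfrak a=\operatorname{lct}_x\mathfrak b$. Since $I$ is radical, $I\mathcal O_T=\mathfrak m_x$, and so $\mathfrak m_x^{Cm}\subset\mathfrak a\subset\mathfrak m_x$.

Corollary 3 now gives a divisor $E$ over $T$, with centre $x$, such that
$$\varepsilon>A(E)-s\operatorname{ord}_E\mathfrak a\ge\sum_ja_j\operatorname{ord}_E(D_j|_{Z_T}).$$
The second inequality holds because the snc pair $(Z_T,D|_{Z_T})$ is lc. The centre of $E$ on $Z_T$ lies in some $D_j$. For this $j$ we get $a_j<\varepsilon$ and $x\in\mu(D_j)$. This proves (6).

### 4.4. A log canonical ideal

Put
$$G=\sum_{j\in S}A_jD_j,\qquad\mathfrak c=\mu_*\mathcal O_Z(-\ell G)\subset\mathcal O_U.$$
By (6), the zero set of $\mathfrak c$ is $W$. We show that $(U,\mathfrak c^{1/\ell})$ is lc for sufficiently divisible $\ell$.

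Let $f$ be a general linear combination of generators of $\mathfrak b$. By Bertini's theorem, $\operatorname{div}(f\circ\mu)=H+\sum b_jD_j$, with $H+D$ reduced and snc. Choose a rational $\eta>0$ with $a_j+\eta A_j<\varepsilon$ for all $j\in S$, and set
$$B=sH+\sum_{j\in S}(1-a_j-\eta A_j)D_j+\sum_{j\notin S}\Bigl(1-\frac\varepsilon2\Bigr)D_j.$$
Then $(Z,B)$ is klt and $B\ge(1-\varepsilon)D$.

On every model we take the canonical divisor to be that of $dx_1\wedge\dots\wedge dx_n$. Thus $K_Z=\sum(A_j-1)D_j$, and
$$K_Z+B=s\operatorname{div}(f\circ\mu)+\eta(\Gamma-G),\qquad\Gamma=\frac1\eta\sum_{j\notin S}\Bigl(a_j-\frac\varepsilon2\Bigr)D_j.$$
Every $D_j$ with $j\notin S$ has positive coefficient in $\Gamma$. These divisors are $\mu$-exceptional by (6), because $\mu$ is an isomorphism over the general point of any hypersurface. Hence $\mathfrak c=\mu_*\mathcal O_Z(\ell(\Gamma-G))$ whenever $\ell\Gamma$ is integral.

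Let $\pi:Y\to U$ be the model of $(Z,B)$ given by (C). For sufficiently divisible $\ell\ge2$, the equality of direct images and semiampleness give
$$\mathfrak c\cdot\mathcal O_Y=\mathcal O_Y\bigl(\ell(\Gamma_Y-G_Y)\bigr).$$
The left side lies in $\mathcal O_Y$, and $\Gamma_Y$ and $G_Y$ have no common component. So $\Gamma_Y=0$, which means that every $D_j$ with $j\notin S$ is contracted. Consequently
$$K_Y+D_Y=G_Y,\qquad\mathfrak c\cdot\mathcal O_Y=\mathcal O_Y(-\ell G_Y).\tag{7}$$

After shrinking $U$, the divisors $K_Y$, $D_Y$ and $B_Y$ are $\mathbb Q$-Cartier. The pair $(Y,B_Y)$ is klt and $B_Y\ge(1-\varepsilon)D_Y$. So $(Y,D_Y)$ is lc by (D). By (7), the log discrepancy of any divisor $E$ with respect to $(Y,D_Y)$ equals $A(E)-\frac1\ell\operatorname{ord}_E\mathfrak c$. Hence $(U,\mathfrak c^{1/\ell})$ is lc.

### 4.5. Conclusion

On a small ball $V$ around $p$, let $g$ be a general linear combination of generators of $\mathfrak c$, and put $\psi=\frac1\ell\log|g|$.

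On a log resolution of $\mathfrak c$, the divisor of $g$ is the divisor of $\mathfrak c$ plus a smooth divisor transverse to all strata. Since $(V,\mathfrak c^{1/\ell})$ is lc and $1/\ell<1$, the function $\psi$ is lc. Off $W$, the divisor of $g$ is smooth and reduced, so $e^{-2\psi}$ is locally integrable there.

For $j\in S$ we have $\operatorname{ord}_{D_j}g\ge\ell A_j$. So $e^{-2\psi}$ is not integrable near any point of $\mu(D_j)$. By (6), the non-integrable locus of $\psi$ is exactly $W\cap V$. By §4.1, $\mathcal J(\psi)=\mathcal J(\varphi)$ on $V$. ∎
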